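\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
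\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\roof}{roof}

\title{\bf Centraliser algebras of symmetric groups\\ and Kleshchev bipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the simple modules of the centraliser of $\fS_l$ in the group algebra of $\fS_m$, for all $l\leq m$ and over any field of characteristic $p>0$. They are indexed by the Kleshchev bipartitions whose components have sizes $m-pt$ and $l-pt$ for some $t\geq0$. The main step compares the cyclotomic relations satisfied by a boundary generator on an induced module and on a restricted module. It determines which projective modules split off from the restriction of a simple module of a symmetric group. We also identify the simple modules of the centraliser among those of the degenerate affine Hecke algebra, by a list of forbidden words. Finally, we disprove the conjecture of Ellers and Murray on the blocks of the centraliser. For every $p\geq5$ it fails when $m-l=7$, and when $l$ and $m$ vary, a conjectured block can be the product of arbitrarily many blocks.
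\end{abstract}

\section{Introduction}

The restriction of representations from the symmetric group $\fS_m$ to its subgroup $\fS_l$ is governed by the centraliser algebra
\[
\cC_{l,m}=\{c\in\bF\fS_m\ |\ hc=ch\ \text{for all}\ h\in\fS_l\}\ .
\]
This family contains the group algebra ($l=0$) and its centre ($l=m$). If the field $\bF$ has characteristic $0$, then $\cC_{l,m}$ is semisimple, and its simple modules are the multiplicity spaces
\[
S^{\xi/\eta}=\Hom_{\fS_l}(S^\eta,S^\xi)\,,\qquad \eta\subset\xi\,,\quad |\eta|=l\,,\quad|\xi|=m\ .
\]

Much less is known in characteristic $p>0$. The problem of finding the simple modules and the blocks of $\cC_{l,m}$ has been studied by Ellers and Murray \cite{El,EM1,EM2}; see also \cite{DEM}. To our knowledge, no indexing set for the simple modules has been found for general $l$ and $m$. For the blocks, Ellers and Murray conjectured an analogue of Nakayama's rule: the block idempotents of $\cC_{l,m}$ should be the non-zero products of a block idempotent of $\bF\fS_l$ with a block idempotent of $\bF\fS_m$. They proved it for $m-l\leq3$ \cite{EM2}. Fayers and Putignano \cite{FP} proved it for the products whose skew diagrams have no repeated residue.

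\medskip
Our first aim is to classify the simple modules of $\cC_{l,m}$ for all $l$, $m$ and $p$. Our second aim is to show that the conjecture on blocks is false for every $p\geq5$.

The method has a parallel in the work of Poulain d'Andecy and Zaimi \cite{PZ} on the fused Hecke algebra. They regard a fixed representation, labelled by a one-row partition, as a boundary. The boundary generator then satisfies a cyclotomic relation which is read off from the addable nodes, and the centraliser is obtained by cancelling quasi-idempotents, each of which removes prescribed vertices from a branching graph. Here we take an arbitrary modular simple module as the boundary. The quasi-idempotents may now have square zero, but each of them still detects one vertex of the modular branching graph, and this is enough for our purposes.

\medskip
We put $r=m-l$ and denote by $\cH_r$ the degenerate affine Hecke algebra. The algebras which appear in the paper are related by surjective morphisms
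\[
Z(\bF\fS_l)\otimes\cH_r\ \longrightarrow\ \cC_{l,m}\ \xrightarrow{\ \br\ }\ \cC_{l-p,m-p}\ \xrightarrow{\ \br\ }\ \cC_{l-2p,m-2p}\ \longrightarrow\ \cdots
\]
and the argument has the following steps.

\paragraph{Projective summands.} Let $D_\lambda$ be the simple module labelled by the $p$-restricted partition $\lambda$, and let $P_\lambda$ be its projective cover. After the preparations of Section \ref{sec-C}, we prove in Section \ref{sec-proj} that $P_\mu$ is a direct summand of a restriction of $D_\lambda$ if and only if $(\lambda,\mu)$ is a Kleshchev bipartition (Theorem \ref{thm-proj}). These are the bipartitions which label the simple modules of a cyclotomic Hecke algebra of level 2 with two equal parameters \cite{AM,Ar}.

\paragraph{Simple modules.} In Section \ref{sec-simple} we show that a simple module of $\cC_{l,m}$ either factors through $\br$, or is the multiplicity space of one of these projective summands. The simple modules are therefore indexed by the Kleshchev bipartitions $(\lambda,\mu)$ such that
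\[
|\lambda|=m-pt\quad\text{and}\quad|\mu|=l-pt\qquad\text{for some }t\geq0
\]
(Theorem \ref{thm-simple}). We then prove that they are exactly the simple modules of $\cH_r$ whose characters avoid an explicit set of words (Theorem \ref{thm-words}).

\paragraph{Blocks.} In Section \ref{sec-blocks} we show that the conjecture holds when the weight is large enough, and we construct two families of counterexamples (Theorems \ref{thm-blocks} and \ref{thm-seven}). The smallest one that we give has $p=5$, $l=9$ and $m=16$. It can be checked on a Brauer tree, independently of the rest of the paper. We do not decide the conjecture for $p=2$ or $p=3$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The centraliser algebra and its boundary generators}\label{sec-C}

From now on $\bF$ is a field of characteristic $p>0$, and $I=\bZ/p\bZ\subset\bF$. We fix a complete discrete valuation ring $\cO$ of characteristic $0$ with residue field $\bF$ and field of fractions $K$. All modules are finite-dimensional. The facts on symmetric groups which we recall without reference can be found in \cite{JK,Kl}.

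\subsection{Symmetric groups and Kleshchev bipartitions}

\paragraph{Blocks.} The residue of the box in row $a$ and column $b$ of a diagram is $b-a\in I$. The \emph{content} of a set of boxes, or of a word with letters in $I$, is the vector in $\bZ^I$ which counts the occurrences of each residue. A rim hook of length $p$ has content $\delta=(1,\dots,1)$. Two partitions have the same $p$-core if and only if their contents differ by a multiple of $\delta$. For $\alpha\in\bZ^I$, put
\begin{equation}\label{eq-weight}
w(\alpha)=\alpha_0-\frac12\sum_{i\in I}(\alpha_i-\alpha_{i+1})^2\,,\qquad\text{so that}\quad w(\alpha+\delta)=w(\alpha)+1\ .
\end{equation}
If $\alpha$ is the content of a partition, then $w(\alpha)$ is its $p$-weight \cite{Fa}. In particular $w(\alpha)\geq0$ in this case, with equality exactly for the $p$-cores.

The Jucys--Murphy elements are $X_a=\sum_{b<a}(b\ a)$. The centre $Z(\bF\fS_n)$ consists of the symmetric polynomials in $X_1,\dots,X_n$ \cite{Mu}. The block idempotents $e_\alpha$ of $\bF\fS_n$ are indexed by the contents $\alpha$ of the partitions of $n$. The idempotent $e_\alpha$ projects onto the sum of the generalised eigenspaces of $(X_1,\dots,X_n)$ whose eigenvalues form a word of content $\alpha$.

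\paragraph{Branching rules.} For an $\bF\fS_n$-module $V$, let $\Res V$ be its restriction to $\fS_{n-1}$ and let $\Ind V=\bF\fS_{n+1}\otimes_{\bF\fS_n}V$. Each of them has an endomorphism $x$, which we call the \emph{boundary generator}:
\begin{equation}\label{eq-x}
x(v)=X_nv\quad\text{on }\Res V\,,\qquad x(g\otimes v)=gX_{n+1}\otimes v\quad\text{on }\Ind V\ .
\end{equation}
Its eigenvalues lie in $I$, and we denote the generalised eigenspaces by $\Res_iV$ and $\Ind_iV$. We use the modular branching rules of Kleshchev and Grojnowski in the following form; see \cite[Chapter 11]{Kl} and \cite[Proposition 5.20]{CR}. Let $D$ be a simple module.
\begin{itemize}
\item If $\Res_iD\neq0$, then its head and its socle are isomorphic to one simple module $\te_iD$, and $\End(\Res_iD)=\bF[x]/(x-i)^{\varepsilon_i(D)}$. Otherwise we set $\varepsilon_i(D)=0$.
\item If $\Ind_iD\neq0$, then its head and its socle are isomorphic to one simple module $\tf_iD$, and $\End(\Ind_iD)=\bF[x]/(x-i)^{\varphi_i(D)}$. Otherwise we set $\varphi_i(D)=0$.
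\item With $\te_i,\tf_i,\varepsilon_i,\varphi_i$, the simple modules of all the symmetric groups form the crystal $B(\Lambda_0)$ of $\widehat{sl}_p$. In particular, $\te_i$ and $\tf_i$ are mutually inverse where they are defined, and $\varphi_i(\te_iD)=\varphi_i(D)+1$.
\end{itemize}
We label the simple modules $D_\lambda$ by $p$-restricted partitions, through the usual realisation of $B(\Lambda_0)$, and we write $\te_i\lambda$, $\varphi_i(\lambda)$ and so on. The module $D_\lambda$ is absolutely simple and lies in the block of content $\cont(\lambda)$. Its projective cover $P_\lambda$ is also its injective hull. The multiplicity of $D_\lambda$ in the Specht module $S^\xi$ is denoted by $d_{\xi\lambda}$.

\paragraph{Level 2.} The crystal graph of $B(\Lambda_0)\otimes B(\Lambda_0)$ has as vertices the pairs of $p$-restricted partitions. It has two kinds of arrows:
\begin{align}
(\lambda,\mu)&\longrightarrow(\tf_i\lambda,\mu)&&\text{if }\varphi_i(\lambda)>\varepsilon_i(\mu)\,,\label{eq-arrow1}\\
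(\lambda,\te_i\mu)&\longrightarrow(\lambda,\mu)&&\text{if }\varphi_i(\lambda)<\varepsilon_i(\mu)\,.\label{eq-arrow2}
\end{align}

\begin{defi}
The set $\cK$ of Kleshchev bipartitions is the connected component of $(\emptyset,\emptyset)$ in this graph.
\end{defi}

Thus $\cK$ is the crystal $B(2\Lambda_0)$. Ariki, Kreiman and Tsuchioka \cite{AKT} have described it without recursion. They define explicit maps $\base$ and $\roof$ from $p$-restricted partitions to $p$-cores, both fixing every $p$-core, and they prove that
\begin{equation}\label{eq-AKT}
(\lambda,\mu)\in\cK\quad\Longleftrightarrow\quad\roof(\mu)\subset\base(\lambda)\ .
\end{equation}
For $p=2$ this is a criterion of Mathas, recalled in \cite{AKT}: the partition $\mu$ must have at most $\lambda_1$ rows.

\subsection{Quasi-idempotents at the boundary}

By the branching rules, the minimal polynomials of $x$ on $\Ind D_\lambda$ and on $\Res D_\mu$ are respectively
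\begin{equation}\label{eq-cyclo}
\Phi_\lambda(x)=\prod_{i\in I}(x-i)^{\varphi_i(\lambda)}\qquad\text{and}\qquad\Psi_\mu(x)=\prod_{i\in I}(x-i)^{\varepsilon_i(\mu)}\ .
\end{equation}
For the trivial module of $\fS_n$ with $n\geq1$, the first one is $(x+1)(x-n)$. This is the degenerate form of the quadratic relation of \cite{PZ}. As in the first quasi-idempotents of that paper, we omit one factor. For $\varphi_i(\lambda)>0$, respectively $\varepsilon_i(\mu)>0$, we set
\[
E^+_{\lambda,i}=\frac{\Phi_\lambda(x)}{x-i}\,,\qquad E^-_{\mu,i}=\frac{\Psi_\mu(x)}{x-i}\ .
\]
As endomorphisms of $\Ind D_\lambda$ and of $\Res D_\mu$, these elements satisfy $xE=iE$, so that $E^2$ is a multiple of $E$. This multiple is zero when $i$ is a repeated root. The following property holds in all cases.

\begin{prop}\label{prop-E}
The image of $E^+_{\lambda,i}$ on $\Ind D_\lambda$ is isomorphic to $D_{\tf_i\lambda}$. The image of $E^-_{\mu,i}$ on $\Res D_\mu$ is isomorphic to $D_{\te_i\mu}$.
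\end{prop}
\begin{proof}
The element $E^+_{\lambda,i}$ is zero on $\Ind_{i'}D_\lambda$ for $i'\neq i$. On $\Ind_iD_\lambda$, it spans the one-dimensional space of endomorphisms killed by $x-i$. The endomorphism which maps the head onto the socle belongs to this space, since the nilpotent endomorphism $x-i$ kills the simple socle. Hence the image of $E^+_{\lambda,i}$ is the socle. The proof for $E^-_{\mu,i}$ is the same.
\end{proof}

\subsection{The algebra $\cC_{l,m}$}

The degenerate affine Hecke algebra $\cH_r$ is generated by $\bF\fS_r$ and by commuting elements $x_1,\dots,x_r$. The relations are $s_ax_a=x_{a+1}s_a-1$ and $s_ax_b=x_bs_a$ for $b\neq a,a+1$, where $s_a=(a\ a+1)$. For $r=m-l$ we have a morphism
\[
\cH_r\to\cC_{l,m}\,,\qquad s_a\mapsto s_{l+a}\,,\quad x_a\mapsto X_{l+a}\ .
\]
The next result is Olshanski's; see \cite[\S2.1]{Kl}. We recall the proof, to make clear that it involves no division.

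\begin{prop}\label{prop-gen}
The algebra $\cC_{l,m}$ is generated by the image of $\cH_r$ and by the central subalgebra $Z(\bF\fS_l)$.
\end{prop}
\begin{proof}
Call the letters $1,\dots,l$ small and the other ones large. Let the degree of a permutation be the number of small letters that it moves. The degree of a product is at most the sum of the degrees, with equality exactly when no small letter is moved by two factors.

Any $g\in\fS_m$ has a unique expression $g=u\gamma_{l+1}\cdots\gamma_mv$ of the following kind. The factor $v$ permutes the large letters, $u$ lies in $\fS_l$, $\gamma_c$ is a cycle on $c$ and on $k_c\geq0$ small letters, and $u,\gamma_{l+1},\dots,\gamma_m$ have disjoint supports. Indeed, $v$ is obtained by erasing the small letters from the cycles of $g$. The orbit of $g$ under conjugation by $\fS_l$ is determined by $v$, the numbers $k_c$ and the conjugacy class of $u$.

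Let $z\in Z(\bF\fS_l)$ be the class sum of $u$. For $c>l$, the element $y_c=\sum_{a\leq l}(a\ c)$ lies in the image of $\cH_r$. The product $zy_{l+1}^{k_{l+1}}\cdots y_m^{k_m}v$ is the orbit sum of $g$ plus terms of smaller degree. The orbit sums form a basis of $\cC_{l,m}$, so we conclude by induction on the degree.
\end{proof}

For contents $\alpha$ and $\alpha'$ of partitions of $l$ and $m$, we put
\[
\cC(\alpha,\alpha')=e_\alpha e_{\alpha'}\,\cC_{l,m}\ .
\]
The algebra $\cC_{l,m}$ is the direct product of these algebras. The conjecture of Ellers and Murray is that each non-zero $\cC(\alpha,\alpha')$ is a block.

On a simple module of $e_\alpha\cC_{l,m}$, the algebra $Z(\bF\fS_l)$ acts by the central character of the block $\alpha$. So, by Proposition \ref{prop-gen}, the simple modules of $e_\alpha\cC_{l,m}$ remain simple and pairwise non-isomorphic over $\cH_r$.

\paragraph{Characters.} An $\cH_r$-module $M$ is \emph{integral} if all eigenvalues of the $x_a$ lie in $I$. For a word $\mathbf{i}\in I^r$, let $M_{\mathbf{i}}$ be the corresponding generalised eigenspace of $(x_1,\dots,x_r)$. We call $\mathbf{i}$ a \emph{word of $M$} if $M_{\mathbf{i}}\neq0$, and we put $\ch M=\sum_{\mathbf{i}}(\dim M_{\mathbf{i}})\,\mathbf{i}$. The characters of the simple integral modules are linearly independent \cite[\S5.3]{Kl}.

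\paragraph{Semisimple representation theory.} The orbit sums also span a centraliser over $\cO$, whose reduction is $\cC_{l,m}$. It is an order in the split semisimple $K$-algebra whose simple modules are the spaces $\Hom_{K\fS_l}(S_K^\eta,S_K^\xi)$ with $\eta\subset\xi$. We denote by $S^{\xi/\eta}$ the reduction of a lattice in this space, and we put $S^{\xi/\eta}=0$ if $\eta\not\subset\xi$. By Young's seminormal form, $\ch S^{\xi/\eta}$ is the sum of the residue words of the standard tableaux of shape $\xi/\eta$.

Every simple module of $\cC_{l,m}$ is a composition factor of some $S^{\xi/\eta}$. Moreover, by lifting two idempotents $j,j'$ to $\cO$, we get
\[
\dim j\,\cC_{l,m}\,j'=\sum_{\xi/\eta}\dim(jS^{\xi/\eta})\dim(j'S^{\xi/\eta})\ .
\]
So the blocks of $\cC_{l,m}$ correspond to the classes of skew shapes for the equivalence relation generated by having a composition factor in common.

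\section{Projective summands of restricted simple modules}\label{sec-proj}

\subsection{Definition of the multiplicity spaces}

\begin{defi}
Let $U$ be an $\bF\fS_l$-module and let $V$ be an $\bF\fS_m$-module. If $l\leq m$, we denote by $\Pi(U,V)$ the space of $\fS_l$-homomorphisms $U\to V$ which factor through a projective $\bF\fS_l$-module. If $l>m$, we put $\Pi(U,V)=0$.
\end{defi}

For $l\leq m$, the algebra $\cC_{l,m}$ acts on $\Pi(U,V)$ through its action on $V$. Projective modules over a group algebra are injective. It follows that $\Pi(U,-)$ preserves injections and surjections, and that $\Pi(-,V)$ exchanges them. We factorise a homomorphism through its image and obtain:
\begin{equation}\label{eq-image}
\operatorname{im}\Pi(U,f)\cong\Pi(U,\operatorname{im}f)\,,\qquad\operatorname{im}\Pi(f,V)\cong\Pi(\operatorname{im}f,V)\ .
\end{equation}

A map $D_\mu\to V$ lies in $\Pi(D_\mu,V)$ if and only if it extends to the injective hull $P_\mu$. If the map is non-zero, then such an extension is injective, and so it splits. Thus $\Pi(D_\mu,V)\neq0$ if and only if $P_\mu$ is a direct summand of the restriction of $V$. This way of detecting projective summands is classical; see \cite{Ro}.

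\begin{thm}\label{thm-proj}
Let $\lambda$ and $\mu$ be $p$-restricted partitions. Then $\Pi(D_\mu,D_\lambda)\neq0$ if and only if $(\lambda,\mu)\in\cK$. In other words, $(\lambda,\mu)$ is a Kleshchev bipartition exactly when $|\mu|\leq|\lambda|$ and $P_\mu$ is a direct summand of the restriction of $D_\lambda$ to $\fS_{|\mu|}$.
\end{thm}

\begin{rem}
The statement was suggested by the filtration of the functions on a Borel subgroup of a reductive group \cite{vdK,BP}, whose layers are described by pairs of Demazure modules. The proof makes no use of this analogy.
\end{rem}

\subsection{Proof of Theorem \ref{thm-proj}}

Let $\cT$ be the set of pairs $(\lambda,\mu)$ such that $\Pi(D_\mu,D_\lambda)\neq0$. We show that $\cT$ is a union of connected components of the graph \eqref{eq-arrow1}--\eqref{eq-arrow2}, and then that it contains only one of them.

\paragraph{The two boundary generators.} The first step identifies the two endomorphisms in \eqref{eq-x}.

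\begin{lem}\label{lem-Mackey}
Let $l\geq1$ and $n\geq l-1$. Let $U$ be an $\bF\fS_l$-module and let $V$ be an $\bF\fS_n$-module, with $\Pi(U,V)=0$. Then there is an isomorphism of $\bF[x]$-modules
\[
\Pi(U,\Ind V)\cong\Pi(\Res U,V)\ ,
\]
where $x$ acts through $\Ind V$ on the left and through $\Res U$ on the right.
\end{lem}
\begin{proof}
Write $*$ for the letter $n+1$. We may replace $\fS_l\subset\fS_{n+1}$ by its conjugate $H$ which permutes the letters $1,\dots,l-1,*$, since the action of $\fS_{n+1}$ on $\Ind V$ commutes with $x$. Then $H\cap\fS_n=\fS_{l-1}$, and $x$ acts on $\Res U$ as $\sum_{a<l}(a\ *)$.

We decompose
\[
\Ind V=V_*\oplus V_1\oplus\dots\oplus V_n\,,\qquad V_*=1\otimes V\,,\quad V_a=(a\ *)\otimes V\ ,
\]
and we let $\pr:\Ind V\to V$ be the projection on $V_*$. If the component of $z\in\Ind V$ in $V_a$ is $(a\ *)\otimes v_a$, then $v_a=\pr((a\ *)z)$. For $a,b\leq n$, the product $(a\ *)(b\ *)$ lies in $\fS_n$ only if $a=b$. Hence
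\begin{equation}\label{eq-prx}
\pr(xz)=\sum_{a=1}^nv_a=\sum_{a=1}^n\pr((a\ *)z)\ .
\end{equation}

For $l\leq a\leq n$, the subspace $V_a$ is stable under $H$. It is isomorphic to $V$ with $\fS_l$ acting on the letters $1,\dots,l-1,a$, and so to the usual restriction of $V$. Since $\Pi(U,V)=0$, every $\phi\in\Pi(U,\Ind V)$ has zero component in these $V_a$. The sum of the other summands is the $H$-module $\bF H\otimes_{\bF\fS_{l-1}}V$. Induction and restriction preserve projective modules, so Frobenius reciprocity shows that $\phi\mapsto\pr\circ\,\phi$ is a linear isomorphism $\Pi(U,\Ind V)\to\Pi(\Res U,V)$.

Finally, take $z=\phi(u)$ in \eqref{eq-prx}. The terms with $a\geq l$ vanish, and $\phi$ commutes with the other transpositions. This gives
\[
\pr(x\phi(u))=\pr\Bigl(\phi\Bigl(\sum_{a<l}(a\ *)u\Bigr)\Bigr)=\pr(\phi(xu))\ .\qedhere
\]
\end{proof}

\paragraph{Vanishing of the quasi-idempotents.} Suppose that $(\lambda,\mu)\notin\cT$. We claim that
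\begin{equation}\label{eq-out}
\varphi_i(\lambda)>\varepsilon_i(\mu)\ \Longrightarrow\ (\tf_i\lambda,\mu)\notin\cT\,,\qquad
\varphi_i(\lambda)<\varepsilon_i(\mu)\ \Longrightarrow\ (\lambda,\te_i\mu)\notin\cT\ .
\end{equation}
We have $\mu\neq\emptyset$, since $(\lambda,\emptyset)$ always belongs to $\cT$. If $|\lambda|<|\mu|-1$, both conclusions hold by definition. Otherwise Lemma \ref{lem-Mackey} provides an $\bF[x]$-module
\[
N=\Pi(D_\mu,\Ind D_\lambda)\cong\Pi(\Res D_\mu,D_\lambda)\ .
\]
It is killed by both polynomials in \eqref{eq-cyclo}, and therefore by their greatest common divisor.

If $\varphi_i(\lambda)>\varepsilon_i(\mu)$, this common divisor divides $E^+_{\lambda,i}$. By \eqref{eq-image} and Proposition \ref{prop-E}, we get
\[
\Pi(D_\mu,D_{\tf_i\lambda})\cong E^+_{\lambda,i}N=0\ .
\]
If $\varphi_i(\lambda)<\varepsilon_i(\mu)$, it divides $E^-_{\mu,i}$, and in the same way $\Pi(D_{\te_i\mu},D_\lambda)\cong E^-_{\mu,i}N=0$. This proves \eqref{eq-out}.

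\paragraph{The converse implications.} Suppose now that $(\lambda,\mu)\in\cT$, and take a non-zero, hence injective, map $\phi\in\Pi(D_\mu,D_\lambda)$. We may compose it with an embedding $D_\lambda\to\Res D_{\tf_i\lambda}$, or restrict it to a submodule $D_{\te_i\mu}\subset\Res D_\mu$. The result is injective and factors through a projective module. So $(\tf_i\lambda,\mu)$ and $(\lambda,\te_i\mu)$ belong to $\cT$ whenever they are defined.

Together with \eqref{eq-out}, this shows that one end of an arrow \eqref{eq-arrow1} or \eqref{eq-arrow2} lies in $\cT$ if and only if the other end does. As $(\emptyset,\emptyset)\in\cT$, we obtain $\cK\subset\cT$.

\paragraph{Connectedness of $\cT$.} Let $(\lambda,\mu)\in\cT$ with $\lambda\neq\emptyset$, and choose $i$ such that $\varepsilon_i(\lambda)>0$. If $\varphi_i(\lambda)<\varepsilon_i(\mu)$, an arrow \eqref{eq-arrow2} ends at $(\lambda,\mu)$. Otherwise $\varphi_i(\te_i\lambda)>\varepsilon_i(\mu)$, and an arrow \eqref{eq-arrow1} ends there. In both cases the source is in $\cT$ and has smaller total size. Repeating this, we reach an element of $\cT$ whose first component is empty. Its second component cannot be larger than the first, so this element is $(\emptyset,\emptyset)$. Thus $\cT\subset\cK$, and the theorem is proved.\qed

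\section{The simple modules of the centraliser algebra}\label{sec-simple}

For $a\in\bF\fS_m$, put $\Tr(a)=\sum_{h\in\fS_l}hah^{-1}$. The image $\cJ$ of $\Tr$ is a two-sided ideal of $\cC_{l,m}$. We treat separately the simple modules which are killed by $\cJ$ and those which are not. We use two standard facts; see \cite{Th}.
\begin{itemize}
\item An endomorphism of an $\bF\fS_l$-module factors through a projective module if and only if it has the form $\sum_hhah^{-1}$ for a linear map $a$ (Higman's criterion).
\item Let $M$ be a simple module of a finite-dimensional algebra, and let $j$ be a primitive idempotent with $jM\neq0$. A two-sided ideal acts non-trivially on $M$ if and only if it contains $j$.
\end{itemize}

\subsection{The modules which are not killed by $\cJ$}

For $(\lambda,\mu)\in\cK$, we put
\[
D_{\lambda,\mu}=\Pi(D_\mu,D_\lambda)\ .
\]
By Theorem \ref{thm-proj}, this is a non-zero module of $\cC_{|\mu|,|\lambda|}$.

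\begin{prop}\label{prop-top}
The modules $D_{\lambda,\mu}$, for $(\lambda,\mu)\in\cK$ with $|\lambda|=m$ and $|\mu|=l$, are absolutely simple and pairwise non-isomorphic. They are the simple modules of $\cC_{l,m}$ which are not killed by $\cJ$. For all partitions $\xi$ of $m$ and $\eta$ of $l$, we have
\begin{equation}\label{eq-dec}
[S^{\xi/\eta}:D_{\lambda,\mu}]=d_{\xi\lambda}\,d_{\eta\mu}\ .
\end{equation}
\end{prop}
\begin{proof}
\textbf{1.} Let $\phi,\phi'\in D_{\lambda,\mu}$ with $\phi\neq0$. Extend them to $\psi,\psi':P_\mu\to D_\lambda$, and choose an $\fS_l$-homomorphism $\pi:D_\lambda\to P_\mu$ with $\pi\psi=1$. The algebra $\bF\fS_m$ maps onto $\prod_{\lambda'}\End_\bF(D_{\lambda'})$. So, by Higman's criterion, there is an element $c\in\cJ$ which acts as $\psi'\pi$ on $D_\lambda$ and as zero on all other $D_{\lambda'}$.

We have $c\phi=\phi'$. Hence $D_{\lambda,\mu}$ is simple and is not killed by $\cJ$. It is absolutely simple, because its construction commutes with field extensions. The element $c$ kills $D_{\lambda',\mu'}$ if $\lambda'\neq\lambda$. It also kills $D_{\lambda,\mu'}$ if $\mu'\neq\mu$, since $\Hom(D_{\mu'},P_\mu)=0$. Taking $\phi'=\phi$, we see that the modules are pairwise non-isomorphic.

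\smallskip
\textbf{2.} Let $M$ be a simple module with $\cJ M\neq0$, and let $j\in\cJ$ be a primitive idempotent of $\cC_{l,m}$ with $jM\neq0$. For every $\bF\fS_m$-module $V$, the $\bF\fS_l$-module $jV$ is projective, by Higman's criterion. Therefore $P_{\mu}$ occurs in $jV$ with multiplicity
\[
\dim\Hom_{\fS_l}(D_{\mu},jV)=\dim j\,\Pi(D_{\mu},V)\ .
\]
A non-zero idempotent of $\bF\fS_m$ acts non-trivially on some $D_\lambda$. Thus $jD_{\lambda,\mu}\neq0$ for some $(\lambda,\mu)$, and $M\cong D_{\lambda,\mu}$.

\smallskip
\textbf{3.} The same formula now gives $jD_\lambda\cong P_\mu$, and $jD_{\lambda'}=0$ for $\lambda'\neq\lambda$. The functor $V\mapsto jV$ is exact, so $jS^\xi$ is the direct sum of $d_{\xi\lambda}$ copies of $P_\mu$. Lift $j$ to an idempotent $\hat\jmath$ of the centraliser over $\cO$. The lattice $\hat\jmath S^\xi_\cO$ has a projective reduction, so it is projective. By Brauer reciprocity, $S^\eta_K$ occurs $d_{\xi\lambda}d_{\eta\mu}$ times in $\hat\jmath S^\xi_K$. This multiplicity is also $\dim jS^{\xi/\eta}=[S^{\xi/\eta}:M]$.
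\end{proof}

\subsection{The modules which are killed by $\cJ$}

These modules are reached through Brauer homomorphisms, a standard tool for algebras of fixed points \cite{Th}. What is special here is that one homomorphism suffices. If $l<p$, then $\cJ=\cC_{l,m}$ and there is nothing to do.

\begin{prop}\label{prop-br}
Let $l\geq p$. There is a surjective morphism $\br:\cC_{l,m}\to\cC_{l-p,m-p}$ which commutes with the morphisms from $\cH_r$, and such that
\begin{equation}\label{eq-br}
\br\bigl(f(X_1,\dots,X_l)\bigr)=f(0,1,\dots,p-1,X_1,\dots,X_{l-p})
\end{equation}
for every symmetric polynomial $f$. A simple module of $\cC_{l,m}$ factors through $\br$ if and only if it is killed by $\cJ$.
\end{prop}
\begin{proof}
\textbf{1.} For $1\leq t\leq l/p$, let $\sigma_t$ be a product of $t$ disjoint $p$-cycles on the letters $1,\dots,pt$. Its centraliser in $\fS_m$ is $W_t\times\fS_{m-pt}$, where $W_t=(\bZ/p\bZ)\wr\fS_t$ and where the second factor acts on the last letters. The Brauer homomorphism $\Br_t$ deletes all permutations which lie outside this centraliser. It is multiplicative on the elements commuting with $\sigma_t$. Let $\br_t$ be $\Br_t$ followed by the augmentation of $\bF W_t$.

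For $a>pt$, we have $\Br_t(s_a)=1\otimes s_{a-pt}$ and $\Br_t(X_a)=1\otimes X_{a-pt}$. On $Z(\bF\fS_{pt})$, the map $\br_t$ is the augmentation, because the deleted permutations come in orbits of size $p$ under $\sigma_t$. The augmentation sends $X_a$ to $a-1$. Hence, for $f$ symmetric,
\[
\br_t\bigl(f(X_1,\dots,X_l)\bigr)=f(0,1,\dots,pt-1,X_1,\dots,X_{l-pt})\ .
\]
We put $\br=\br_1$. By Proposition \ref{prop-gen}, these formulas show that $\br_t$ agrees on $\cC_{l,m}$ with the $t$-th iterate of $\br$.

Let $u$ be an indeterminate. The map $\br$ sends $\prod_{a\leq l}(1+uX_a)$ to $\prod_{i\in I}(1+ui)\prod_{a\leq l-p}(1+uX_a)$, and the first factor is invertible in $\bF[[u]]$. So the image of $\br$ contains $Z(\bF\fS_{l-p})$, and $\br$ is surjective by Proposition \ref{prop-gen}.

\smallskip
\textbf{2.} It remains to show that an idempotent $j\in\cC_{l,m}$ lies in $\cJ$ if and only if $\br(j)=0$. The ideal $\cJ$ is spanned by the orbit sums of the permutations whose centraliser in $\fS_l$ has order prime to $p$. Every element of order $p$ in $\fS_l$ is conjugate to some $\sigma_t$. Therefore $\cJ$ is the intersection of the kernels of the maps $\Br_t$ on $\cC_{l,m}$. In particular $\br(\cJ)=0$.

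Conversely, suppose that $\br(j)=0$, so that $\br_t(j)=0$ for all $t$. By considering the generators of Proposition \ref{prop-gen}, we see that
\[
\Br_t(\cC_{l,m})\subset Z(\bF W_t)\otimes\bF\fS_{m-pt}\ .
\]
The normal $p$-subgroup $(\bZ/p\bZ)^t$ of $W_t$ is its own centraliser, so $\bF W_t$ has only one block. Thus the kernel of the augmentation on $Z(\bF W_t)$ is nilpotent. It follows that the idempotent $\Br_t(j)$ is nilpotent, hence zero. This holds for all $t$, so $j\in\cJ$.
\end{proof}

\paragraph{Classification theorem.} Propositions \ref{prop-top} and \ref{prop-br} give our main result by induction on $l$.

\begin{thm}\label{thm-simple}
Let $0\leq l\leq m$. The simple modules of $\cC_{l,m}$ are the modules $D_{\lambda,\mu}$, pulled back along the $t$-th iterate of $\br$, where
\[
(\lambda,\mu)\in\cK\,,\qquad|\lambda|=m-pt\,,\qquad|\mu|=l-pt\,,\qquad 0\leq t\leq l/p\ .
\]
They are absolutely simple and pairwise non-isomorphic.
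\end{thm}

We call $t$ the \emph{depth} of the simple module. By \eqref{eq-br}, pulling back along $\br$ adds $\delta$ to the content of the block of $\fS_l$, and it does not change the $\cH_r$-module. So the module $D_{\lambda,\mu}$ at depth $t$ belongs to $\cC(\alpha,\alpha')$ with
\begin{equation}\label{eq-depth}
\alpha=\cont(\mu)+t\delta\,,\qquad\alpha'=\cont(\lambda)+t\delta\ .
\end{equation}

\subsection{A description by forbidden words}

We now find the simple modules of $e_\alpha\cC_{l,m}$ among those of $\cH_r$. All words of a simple integral $\cH_r$-module have the same content, which we call the content of the module. We first check that every such module occurs when the weight is large.

\begin{lem}\label{lem-large}
Let $\alpha$ be the content of a partition, and let $\beta$ be the content of a word of length $r$. For every large enough $s$, there is a skew shape $\xi/\eta$ of content $\beta$, with $\cont(\eta)=\alpha+s\delta$, such that every simple integral $\cH_r$-module of content $\beta$ is a composition factor of $S^{\xi/\eta}$.
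\end{lem}
\begin{proof}
Take a partition of content $\alpha$ on the abacus with $p$ runners. Slide the last $r$ beads of each runner down that runner, to positions which are far from each other and from the remaining beads. The new partition $\eta$ has content $\alpha+s\delta$ and has at least $r$ addable boxes of each residue. We reach every larger value of $s$ by sliding the last bead further. Let $\xi/\eta$ consist of $r$ addable boxes of total content $\beta$.

Let $M$ be a simple module of content $\beta$, and let $\mathbf{i}$ be one of its words. Every filling of $\xi/\eta$ is standard, so $\ch S^{\xi/\eta}=\sum_{g\in\fS_r}g\mathbf{i}$. This is also the character of the module induced from the one-dimensional module $\mathbf{i}$ of $\bF[x_1,\dots,x_r]$ \cite[\S5.3]{Kl}, and $M$ is a quotient of that induced module. We conclude by the linear independence of characters.
\end{proof}

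For a simple integral $\cH_r$-module $M$ and $\alpha\in\bZ^I$, we use the function \eqref{eq-weight} to define
\[
t_\alpha(M)=\min\bigl\{\,w\bigl(\alpha+\cont(i_1\dots i_a)\bigr)\ \big|\ \mathbf{i}\text{ is a word of }M\,,\ \ 0\leq a\leq r\,\bigr\}\ .
\]
Call a word \emph{forbidden} for $\alpha$ if one of its prefixes gives a negative value of $w$ in this formula.

\begin{thm}\label{thm-words}
Let $\alpha$ be the content of a partition of $l$. A simple integral $\cH_r$-module $M$ comes from a simple module of $e_\alpha\cC_{l,l+r}$ if and only if none of its words is forbidden for $\alpha$. In this case its depth is $t_\alpha(M)$.
\end{thm}
\begin{proof}
We first show that $t_{\cont(\mu)}(D_{\lambda,\mu})=0$ for all $(\lambda,\mu)\in\cK$. The module $D_{\lambda,\mu}$ is a composition factor of some $S^{\xi/\eta}$ with $\cont(\eta)=\cont(\mu)$. Its words are therefore residue words of tableaux, and all the vectors at which $w$ is evaluated are contents of partitions. So the minimum is non-negative.

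Put $\kappa=\base(\lambda)$. By \eqref{eq-AKT}, both $(\lambda,\kappa)$ and $(\kappa,\mu)$ belong to $\cK$. Theorem \ref{thm-proj} gives injective maps $D_\mu\to D_\kappa\to D_\lambda$ whose composite is a non-zero element of $D_{\lambda,\mu}$. This element is fixed by the idempotents $e_{\cont(\mu)}$ and $e_{\cont(\kappa)}$. So some word of $D_{\lambda,\mu}$ has a prefix of content $\cont(\kappa)-\cont(\mu)$. As $\kappa$ is a $p$-core, the minimum is $0$.

By \eqref{eq-weight} and \eqref{eq-depth}, a simple module $M$ of $e_\alpha\cC_{l,l+r}$ of depth $t$ now satisfies $t_\alpha(M)=t\geq0$.

Conversely, suppose that $t_\alpha(M)\geq0$. By Lemma \ref{lem-large} and Theorem \ref{thm-simple}, the $\cH_r$-module $M$ is isomorphic to some $D_{\lambda,\mu}$, with $\alpha=\cont(\mu)+t\delta$ for an integer $t$ of unknown sign. The first part of the proof gives $t=t_\alpha(M)\geq0$. So $D_{\lambda,\mu}$, taken at depth $t$, is a module of $e_\alpha\cC_{l,l+r}$.
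\end{proof}

\paragraph{Example.} Take $p=2$, $l=2$ and $m=4$, so that $\alpha=(1,1)$. The algebra $\cH_2$ has four simple integral modules, whose words are respectively $10$, $01$, $00$ and $11$. The corresponding values of $t_\alpha$ are $0$, $1$, $-1$ and $-3$. So $\cC_{2,4}$ has two simple modules. In Theorem \ref{thm-simple}, they are labelled by $((2,1,1),(1,1))$ at depth $0$ and by $((1,1),\emptyset)$ at depth $1$.

\section{Blocks and the conjecture of Ellers and Murray}\label{sec-blocks}

Lemma \ref{lem-large} gives a positive result, since it exhibits a single $S^{\xi/\eta}$ which contains all the relevant simple modules.

\begin{coro}
Let $\alpha$ be the content of a partition and let $\beta$ be the content of a word. Then $\cC(\alpha+s\delta,\alpha+\beta+s\delta)$ is a block for every large enough $s$.
\end{coro}

In small weight the situation is different.

\begin{thm}\label{thm-blocks}
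Let $p\geq5$ and $w\geq1$. There are contents $\alpha$ of weight $w$ and $\alpha'$ of weight $0$ such that $\cC(\alpha,\alpha')$ has at least $w+1$ blocks.
\end{thm}

The subalgebra generated by $Z(\bF\fS_l)$ and $Z(\bF\fS_m)$ has the non-zero products $e_\alpha e_{\alpha'}$ as its primitive idempotents. So the theorem also shows that this subalgebra can be smaller than the centre of $\cC_{l,m}$.

\paragraph{Example.} Take $p=5$, $l=9$ and $m=16$. The partition $\lambda=(7,3,2,1^4)$ is a $5$-core. So $S^\lambda$ is simple and projective, and $e_{\cont(\lambda)}\cC_{9,16}=\End_{\fS_9}(S^\lambda)$. The block of $\fS_9$ with core $(2,2)$ has the Brauer tree
\[
(7,2)\ \text{---}\ (6,3)\ \text{---}\ (3,3,3)\ \text{---}\ (2^3,1^3)\ \text{---}\ (2^2,1^5)\ .
\]
The partition $\lambda$ contains all the vertices except the middle one. The component of $S^\lambda$ in this block is projective, so it is a direct sum of copies of the projective modules attached to the two outer edges, and both of them occur. There is no non-zero homomorphism between these two modules. Hence the endomorphism algebra has two blocks, where the conjecture predicts one.

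\subsection{Proof of Theorem \ref{thm-blocks}}

\paragraph{A square of cores.} Suppose that $\rho,\kappa_1,\kappa_2,\lambda$ are $p$-cores whose diagrams satisfy
\begin{equation}\label{eq-square}
\kappa_1\cap\kappa_2=\rho\,,\qquad\kappa_1\cup\kappa_2=\lambda\ .
\end{equation}
No box of $\kappa_1/\rho$ is adjacent to a box of $\kappa_2/\rho$, since otherwise one of the two boxes would belong to both $\kappa_1$ and $\kappa_2$.

Put $\alpha=\cont(\rho)+w\delta$ and $\alpha'=\cont(\lambda)$, and let $\cM$ be the set of partitions $\eta\subset\lambda$ of content $\alpha$. The skew shapes of $\cC(\alpha,\alpha')$ are the $\lambda/\eta$ with $\eta\in\cM$. Each $\eta\in\cM$ is obtained from $\rho$ by adding $w$ rim hooks of length $p$. A rim hook is connected, so it lies in $\kappa_1/\rho$ or in $\kappa_2/\rho$. Let $\cM_k$ be the set of those $\eta$ for which $k$ of the hooks lie in $\kappa_1/\rho$; this means that $|\eta\cap\kappa_1|=|\rho|+pk$.

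\begin{prop}\label{prop-square}
If $\eta\in\cM_k$ and $\eta'\in\cM_{k'}$ with $k\neq k'$, then $S^{\lambda/\eta}$ and $S^{\lambda/\eta'}$ have no composition factor in common.
\end{prop}
\begin{proof}
\textbf{1.} Let $A$ be the matrix whose columns are the characters $\ch S^{\lambda/\eta}$, for $\eta\in\cM$, with rows indexed by words. We have $A=X\Delta$, where the columns of $X$ are the characters of the simple modules $M$ of $\cC(\alpha,\alpha')$, and $\Delta_{M,\eta}=[S^{\lambda/\eta}:M]$. All these matrices have non-negative entries, and the columns of $X$ are linearly independent.

As $\lambda$ is a core, \eqref{eq-depth} shows that all the simple modules have depth $0$ and are of the form $D_{\lambda,\mu}$. By \eqref{eq-dec}, the corresponding row of $\Delta$ is $(d_{\eta\mu})_{\eta\in\cM}$, and $d_{\eta\mu}=0$ for $\eta\notin\cM$. The rows of $\Delta$ are thus the ordinary characters of distinct modules $P_\mu$, so they are linearly independent. Let $n_k$ be the rank of the columns of $A$ indexed by $\cM_k$. We conclude that
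\begin{equation}\label{eq-count}
\#\{\text{simple modules of }\cC(\alpha,\alpha')\}=\operatorname{rank}A\leq\sum_kn_k\ .
\end{equation}

\smallskip
\textbf{2.} For each $k$ with $\cM_k\neq\emptyset$, let $\cW_k$ be the set of words having a prefix of content $\cont(\kappa_1/\rho)-k\delta$. Consider a standard tableau of shape $\lambda/\eta$, with $\eta\in\cM_{k'}$, whose word is in $\cW_k$. After this prefix, it reaches a partition $\nu$ of content $\cont(\kappa_1)+(w-k)\delta$. The core of $\nu$ is $\kappa_1$, so $\nu$ contains $\kappa_1\cup\eta$, which has $|\kappa_1|+p(w-k')$ boxes. Therefore $k'\geq k$, and $\nu=\kappa_1\cup\eta$ if $k'=k$.

It follows that the rows of $A$ indexed by $\cW_k$ vanish on $\cM_{k'}$ for $k'<k$. It also follows that, for $\eta\in\cM_k$, the part of $\ch S^{\lambda/\eta}$ supported on $\cW_k$ is the concatenation product of the characters of the two skew diagrams $\kappa_1\setminus\eta$ and $\kappa_2\setminus\eta$. The whole character is their shuffle product. It is obtained from the concatenation product by a linear map which is the same for all $\eta\in\cM_k$. So the submatrix of $A$ with rows in $\cW_k$ and columns in $\cM_k$ has rank $n_k$.

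\smallskip
\textbf{3.} Fix $k_0$. By this triangularity, the rows of $A$ indexed by $\bigcup_{k\geq k_0}\cW_k$ span a space of dimension at least $\sum_{k\geq k_0}n_k$. They are supported on $\bigcup_{k\geq k_0}\cM_k$. Each of them is a non-negative combination of rows of $\Delta$, and so it involves only rows of $\Delta$ which are supported on that set. Hence there are at least $\sum_{k\geq k_0}n_k$ such rows of $\Delta$.

Exchanging $\kappa_1$ and $\kappa_2$ replaces $k$ by $w-k$. It shows that at least $\sum_{k<k_0}n_k$ rows of $\Delta$ are supported on $\bigcup_{k<k_0}\cM_k$. By \eqref{eq-count}, there are no other rows. This holds for every $k_0$, so each row of $\Delta$ is supported on a single $\cM_k$.
\end{proof}

The algebra $\cC(\alpha,\alpha')$ therefore has at least as many blocks as there are non-empty sets $\cM_k$.

\paragraph{Construction of the cores.} We represent a partition $\xi$ by its set of beads $\{\xi_a-a+c\ |\ a\geq1\}$, with the same shift $c$ for all the partitions being compared. Let $N_\xi(y)$ be the number of beads at positions $\geq y$. Then $\eta\subset\xi$ if and only if $N_\eta\leq N_\xi$. In this case, $N_\xi(y)-N_\eta(y)$ is the number of boxes of $\xi/\eta$ on the diagonal $y-c$. A $p$-core is determined by the position $u_i\equiv i\pmod p$ of the last bead on each runner $i=0,\dots,p-1$.

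We take $u_i=i$ for $i\geq4$, and we choose $(u_0,u_1,u_2,u_3)$ as follows, with $h=(2w-1)p$:
\[
\begin{array}{c|cccc}
 & u_0 & u_1 & u_2 & u_3\\ \hline
\rho & 0 & 1 & h+2 & h+3\\
\kappa_1 & -wp & 1+wp & h+2 & h+3\\
\kappa_2 & 0 & 1 & h+2-wp & h+3+wp\\
\lambda & -wp & 1+wp & h+2-wp & h+3+wp
\end{array}
\]
This uses four runners, which is the only reason for assuming $p\geq5$.

To pass from $\rho$ to $\kappa_1$, we move the $w$ beads $0,-p,\dots,-(w-1)p$ to the positions $1+p,\dots,1+wp$. So the function $N_{\kappa_1}-N_\rho$ is non-negative, it is positive for $1<y\leq1+wp$, and it vanishes for $y>1+wp$. In the same way, $N_{\kappa_2}-N_\rho$ is non-negative, it is positive for $h+3<y\leq h+3+wp$, and it vanishes for $y\leq h+2-(w-1)p=2+wp$. These two functions have disjoint supports, and their sum is $N_\lambda-N_\rho$. This proves \eqref{eq-square}.

For $0\leq k\leq w$, start from $\rho$, move the bead $1$ to $1+kp$, and move the bead $h+3$ to $h+3+(w-k)p$. By the positivity just noted, the resulting partition is contained in $\lambda$, and it belongs to $\cM_k$. So the sets $\cM_0,\dots,\cM_w$ are all non-empty, and the theorem follows.\qed

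\medskip
For $p=5$ and $w=1$, this construction gives $\rho=(2,2)$, $\kappa_1=(2^3,1^4)$ and $\kappa_2=(7,3)$, which is the example above.

\subsection{The case $m-l=7$}

In the preceding construction, $m-l$ grows with $p$. Formula \eqref{eq-dec} leads to a second family, in which it does not.

\begin{thm}\label{thm-seven}
For every $p\geq5$, there is an integer $l$ such that the conjecture of Ellers and Murray fails for $\cC_{l,l+7}$.
\end{thm}
\begin{proof}
For $p=5$ we have the example above, so let $p\geq7$. We say that the position $i+pk$, with $0\leq i<p$, is on runner $i$ and in row $k$ of the abacus. Let $\rho$ and $\rho'$ be the cores whose beads on runner $i$ fill the rows $k\leq\nu_i$ and $k\leq\nu'_i$ respectively, where
\[
\nu=(3,1,1,2,0,2,0,\dots,0)\,,\qquad\nu'=(2,0,2,1,1,3,0,\dots,0)\ .
\]
Put $\alpha=\cont(\rho)+\delta$ and $\alpha'=\cont(\rho')+\delta$. The partitions of content $\alpha$ are the $\eta^{(a)}$ obtained from $\rho$ by moving the last bead of runner $a$ down one row. The partitions $\xi^{(b)}$ of content $\alpha'$ are obtained in the same way from $\rho'$. The following table lists the occupied runners in rows $1$, $2$ and $3$. The earlier rows are full and the later ones are empty.
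\[
\begin{array}{c|ccc}
 & \text{row }1 & \text{row }2 & \text{row }3\\ \hline
\rho & 0,1,2,3,5 & 0,3,5 & 0\\
\rho' & 0,2,3,4,5 & 0,2,5 & 5\\ \hline
\eta^{(2)} & 0,1,3,5 & 0,2,3,5 & 0\\
\xi^{(3)} & 0,2,4,5 & 0,2,3,5 & 5\\ \hline
\eta^{(3)} & 0,1,2,3,5 & 0,5 & 0,3\\
\xi^{(2)} & 0,2,3,4,5 & 0,5 & 2,5
\end{array}
\]
We compare the beads in order. We find that $\eta^{(2)}\subset\xi^{(3)}$ and $\eta^{(3)}\subset\xi^{(2)}$, with skew diagrams of $7$ boxes, and that $\rho\not\subset\rho'$ because of row $2$.

For $\eta\subset\xi$, the two partitions have the same number of beads in each row if and only if $N_\xi(pk)=N_\eta(pk)$ for all $k$. This means that $\xi/\eta$ has no box of residue $-c$, a condition which depends only on the content of $\xi/\eta$. It holds for $\xi^{(3)}/\eta^{(2)}$, so it holds for every inclusion $\eta^{(a)}\subset\xi^{(b)}$. Since $\rho$ and $\rho'$ have equally many beads in each row, we obtain
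\begin{equation}\label{eq-rows}
\eta^{(a)}\subset\xi^{(b)}\quad\Longrightarrow\quad\nu_a=\nu'_b\ .
\end{equation}

Let $M$ be a simple module of $\cC(\alpha,\alpha')$. By \eqref{eq-depth}, its depth is at most $1$. It cannot be $1$, because $\rho\not\subset\rho'$ implies $\cC(\cont(\rho),\cont(\rho'))=0$. So \eqref{eq-dec} applies, and the pairs $(a,b)$ such that $M$ occurs in $S^{\xi^{(b)}/\eta^{(a)}}$ form a Cartesian product of two sets. By \eqref{eq-rows}, the value $\nu_a$ is constant on this product. It is therefore constant on the skew shapes of a block. It equals $1$ for $\xi^{(3)}/\eta^{(2)}$ and $2$ for $\xi^{(2)}/\eta^{(3)}$, so $\cC(\alpha,\alpha')$ has at least two blocks.
\end{proof}

\begin{rem}
The two constructions use four and six runners, and neither applies when $p=2$ or $p=3$. We do not know whether the conjecture holds for these two primes, and we do not have a general rule for the blocks to replace it. Theorems \ref{thm-proj}, \ref{thm-simple} and \ref{thm-words} hold for all primes.
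\end{rem}

\end{document}
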